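\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Stable and unstable de Sitter phases driven by a free quantum scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the semiclassical Einstein equation on spatially flat Friedmann-Robertson-Walker spacetimes for a massive, conformally coupled scalar field, with no adiabatic, large mass or weak backreaction approximation. We prove that the nonlinear stability of a de Sitter solution is decided by the signs of two explicit numbers. This holds for every mass and for all renormalisation constants with a non-negative coefficient of $R^2$, marginal cases excepted. Both alternatives occur, even without a cosmological constant. For a positive coefficient of $R^2$ and a mass small compared with the inflationary expansion rate, we then construct a smooth solution, with a Hadamard state, which leaves the anomaly-driven de Sitter phase and converges to the one of low curvature. The bound on the mass is uniform as the final expansion rate tends to zero.
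\end{abstract}

\maketitle

\section{Introduction}

Cosmological observations point to two epochs of accelerated expansion, inflation and the present one, whose rates differ by many orders of magnitude. The semiclassical Einstein equation
$$
G_{ab}=8\pi G\,\langle T_{ab}\rangle
$$
can have two de Sitter solutions with such rates already for a single free field. It is natural to ask which of them attract nearby solutions, and whether the Universe can pass from one to the other.

For a conformally invariant field the cosmological problem reduces to an ordinary differential equation. Starobinsky \cite{Star80} found that the trace anomaly supports a de Sitter phase and that a higher derivative term makes it unstable; see also \cite{Vile85,Haensel}. Dappiaggi, Fredenhagen and Pinamonti \cite{DFP} removed that term by a choice of renormalisation constant, and obtained stable de Sitter phases. They treated massive fields by replacing $\langle\phi^2\rangle$ with the local expression $\alpha m^2+\beta R$. Local approximations of a different kind were used in \cite{Shapiro,PST}.

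For $m>0$ the exact equation is nonlocal, since the state depends on the whole history of the expansion. Existence theorems were proved in \cite{Pin11,PS15,GS21,MPS21}. On a fixed de Sitter background the stress-energy tensor of regular states approaches its Bunch-Davies value \cite{And00}. With backreaction, the stability results we know of are linear or perturbative \cite{IR91,Busch,PRV,Froeb}; see \cite{GMMPS} for the linearised problem on Minkowski space. Gottschalk, Rothe and Siemssen \cite{GRS} classified the de Sitter solutions and left their Lyapunov stability open. They asked, in particular, whether a solution with a high rate can be unstable, one with a low rate stable, and the two joined by a trajectory.

We answer these questions for conformal coupling, within the class of spatially flat, homogeneous and isotropic solutions. Theorem~\ref{th1} is a sharp criterion for nonlinear stability, valid for any mass and any strength of the backreaction. It covers the renormalisation of \cite{DFP} as well as that of \cite{Star80}. Theorem~\ref{th2} provides the connecting trajectory. It does not follow by continuity from the massless case, because the mass may exceed the final expansion rate by an arbitrary factor.

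Two facts about the quantum energy density make this possible. The first is that its response to a change of the expansion rate has a positive spectral weight. This is an instance of the K\"all\'en-Lehmann representation, known on de Sitter space \cite{BEGMP} and used for the stability of flat space in \cite{AMM}. We derive the form we need directly, with a bound on the nonlinear remainder. The second is an energy inequality relative to the Bunch-Davies state. It holds for arbitrary expansion histories, its constants are purely numerical, and it yields a Lyapunov functional.

\vskip .3cm

The next section describes the states and the equation to be solved. In the third section we state the two facts just mentioned and deduce the theorems. The fourth section proves these facts, and the last one comments on the results. Local existence and smoothness are treated in the appendix.

\subsection{Einstein's equation on cosmological backgrounds}

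We consider metrics $ds^2=-dt^2+a(t)^2d{\bf x}^2$ with $H=\dot a/a>0$, so that $R=6(\dot H+2H^2)$. Conformal time is $\tau$. Our main time variable is $\sigma=\ln a$, and a prime means $d/d\sigma$ at fixed comoving momentum $k$. We put $\lambda=1/H$, whence $dt=\lambda\,d\sigma$, and a subscript $H$ denotes a derivative with respect to $H$. Since the stress-energy tensor is conserved and $H\neq0$, the $00$ component of Einstein's equation implies the others. The letter $C$ stands for positive constants which may change from line to line.

\section{The massive scalar field}

\subsection{Homogeneous and isotropic states}

The field obeys $(-\Box+R/6+m^2)\phi=0$ with $m>0$. Set
$$
p=\frac ka,\qquad \omega=\sqrt{p^2+m^2},\qquad \Omega=a\omega,\qquad \gamma=\frac{m^2}{\omega^2}.
$$
Then $\Omega'=\gamma\Omega$, $\omega'=-(1-\gamma)\omega$ and $\gamma'=2\gamma(1-\gamma)$. The modes of $a\phi$ solve $\partial_\tau^2\chi+\Omega^2\chi=0$.

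We describe a state by the spatial Fourier transforms $f_{00},f_{01},f_{11}$ of the symmetrised equal-time two-point functions of $a\phi$ and $\partial_\tau(a\phi)$. For a pure state these are $|\chi|^2$, $\re(\bar\chi\,\partial_\tau\chi)$ and $|\partial_\tau\chi|^2$. Following \cite{ZeSt} we use $X=(N,U,W)$, where
$$
N=\Omega f_{00}+f_{11}/\Omega,\qquad U=\Omega f_{00}-f_{11}/\Omega,\qquad W=2f_{01},\qquad Z=U+iW .
$$
The field equation becomes
\begin{equation}\label{modes}
N'=\gamma U,\qquad Z'=\gamma N-2i\lambda\omega Z .
\end{equation}
This linear system preserves the form $X\cdot\tilde X=N\tilde N-U\tilde U-W\tilde W$. Positivity of the state means $N\ge(1+|Z|^2)^{1/2}$, with equality for pure states. We write $X^0=(1,0,0)$ and
$$
I[f]=\frac1{4\pi^2}\int_0^\infty f\,p^2dp,\qquad \|X\|=I\big[\omega(|N|+\gamma|Z|)\big].
$$
Note that $I[f]'=I[f'-3f]$. A state is {\it admissible} if $\|X-X^0\|<\infty$, which says that the integrals for the energy density and the pressure converge absolutely. Admissible states may be mixed.

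A {\it history} is a piecewise continuous function $H$ on a half-line $(-\infty,\sigma_1]$, bounded above and away from zero. As $\gamma$ is integrable at $\sigma=-\infty$, there is exactly one solution $X^{\rm in}$ of \eqref{modes} which tends to $X^0$ there for every $k$. We call it the in-vacuum; it is pure. For the constant history $H_*$ it is the Bunch-Davies state $X_*$, which depends on $k$ and $\sigma$ only through $p$.

\begin{lemma}\label{basic}
(a) The in-vacuum satisfies
\begin{equation}\label{apriori}
|Z|\le S:=\frac{m^2}{2\omega p},\qquad N\le\sqrt{1+S^2}\le\frac\omega p,
\end{equation}
and, for $P\geq1$,
\begin{equation}\label{tail}
I\big[\omega(N-1)1_{p>P}\big]\le CP^{-1},\qquad I\big[\omega\gamma|Z|1_{p>P}\big]\le CP^{-1/2}.
\end{equation}
Here $C$ depends only on $m$ and on the bounds of the history. If histories converge pointwise with uniform bounds, then $X^{\rm in}(\sigma)$ converges in norm.

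(b) Every solution of the linear system \eqref{modes} obeys $\|X(\sigma)\|\le2e^{-2\sigma}\|X(0)\|$ for $\sigma\ge0$.
\end{lemma}

\prf (a) Write $N=\cosh r$ and $|Z|=\sinh r$. Then $|r'|\le\gamma$, so $r\le\ln(\omega/p)$, which is \eqref{apriori}. Normalise $a=1$ and $\tau=0$ at the time considered. For $k\ge1$ and earlier times we have $\gamma N=m^2a^2/k^2+O(a^4/k^4)$ and $\int(\Omega-k)d\tau=O(1/k)$. Integrating \eqref{modes} therefore gives
\begin{equation}\label{fourier}
Z=\frac{m^2}{k^2}\int_{-\infty}^0a^3H\,e^{2ik\tau}d\tau+O(k^{-3}).
\end{equation}
Since $\int a^6H^2d\tau=\int a^5H\,d\sigma$ is bounded, Plancherel's theorem bounds $k^2Z$ in $L^2(1,\infty)$. With $N-1\le|Z|^2/2$ and the Cauchy-Schwarz inequality this gives \eqref{tail}. Each mode depends continuously on the history, and \eqref{apriori}, \eqref{tail} turn this into continuity in norm.

(b) We have $|N|'\le\gamma|Z|$ and $|Z|'\le\gamma|N|$. Let a subscript $0$ refer to $\sigma=0$ and put $r=\ln(\Omega/\Omega_0)$. Then $|N|\le|N_0|\cosh r+|Z_0|\sinh r$, and likewise with $N$ and $Z$ exchanged. Hence both $\Omega|N|$ and $m^2a^2|Z|/\Omega$ are at most $a^2(\Omega_0|N_0|+m^2|Z_0|/\Omega_0)$. Now integrate against $a^{-4}k^2dk/4\pi^2$.
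\eop

Any solution $H$ on $\sigma\geq0$ can be extended to the past by a constant, and its state compared with the resulting in-vacuum; a similar device is used in \cite{PRV}. So admissibility propagates. The tails of the integrals are small locally uniformly in $\sigma$, which justifies the differentiations under $I$ below.

\subsection{Stress-energy tensor and renormalisation freedom}

Put $\rho=I[\omega(N-1)]$ and $\langle\phi^2\rangle_0=I[(N-1+U)/\omega]$. By \eqref{modes},
\begin{equation}\label{cons}
\rho'+4\rho=m^2\langle\phi^2\rangle_0,\qquad |\rho'|\le4\|X-X^0\| .
\end{equation}
For conformal coupling the renormalised energy density differs from $\rho$ by finite local terms only \cite{ZeSt,Bunch}. The $00$ component of Einstein's equation thus reads
\begin{equation}\label{sce}
b\,\big(2H\ddot H-\dot H^2+6H^2\dot H\big)+F(H)=\rho,\qquad F(H)=AH^2-L-cH^4,\qquad c=\frac1{960\pi^2}.
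\end{equation}
The real constants $A$, $L$ and $b$ contain the renormalisation freedom of the Newton constant, of the cosmological constant and of the $R^2$ term.

To compare with \cite{DFP}, apply $d/d\sigma+4$ to \eqref{sce}. The result is the trace equation
$$
-\frac b3\Box R+\frac A3R-4L-\frac{\dot HH^2+H^4}{240\pi^2}=m^2\langle\phi^2\rangle_0 .
$$
For $b=0$ this is the equation of \cite{DFP} with $\langle\phi^2\rangle=\langle\phi^2\rangle_0+\alpha m^2+\beta R$, where $A=3/(8\pi G)-3\beta m^2$ and $4L=(\alpha-1/32\pi^2)m^4$. The case $b>0$ is Starobinsky's, with a scalaron of squared mass $A/b$. We assume $b\ge0$ throughout. In terms of $u=H^{3/2}$, a variant of the variable used in \cite{Star80}, equation \eqref{sce} is
\begin{equation}\label{osc}
\frac{4b}3\,(u''+3u')=H^{-5/2}\big(\rho-F(H)\big).
\end{equation}

Initial data consist of an admissible state, of $H>0$ and, if $b>0$, of $H'$. If $b=0$ they must satisfy $F(H)=\rho$ and $F_H(H)\ne0$. Such data determine a unique local solution (Lemma~\ref{local}).

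\subsection{De Sitter solutions}

In the Bunch-Davies state $\rho$ takes the value \cite{BD}
\begin{equation}\label{EH}
E(H)=\frac{m^4}{64\pi^2}\Psi(x),\qquad \Psi(x)=\psi(\tfrac32+\nu)+\psi(\tfrac32-\nu)-\ln x,\qquad x=\frac{m^2}{H^2},\qquad \nu^2=\tfrac14-x,
\end{equation}
where $\psi$ is the digamma function. The partial fraction expansion of $\psi$ and Stirling's series give
\begin{equation}\label{Psi}
\Psi'(x)=\sum_{j\ge1}\frac{2j+1}{(j^2+j+x)^2}-\frac1x,\qquad x\Psi(x)=\frac23-\frac1{15x}-\frac8{315x^2}+O(x^{-3}).
\end{equation}
For $\Psi$ the prime means $d/dx$, and the expansion may be differentiated. In particular $x\Psi$ and $x^2\Psi'$ are bounded, so that
\begin{equation}\label{Ebound}
0\le E\le Cm^2H^2,\qquad |E_H|\le Cm^2H
\end{equation}
with a numerical constant $C$. The pair $(H_*,X_*)$ solves \eqref{sce} exactly when $H_*$ is a zero of
$$
\Gamma(H)=F(H)-E(H).
$$
We then call $H_*$ a {\it de Sitter solution}.

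\section{Evolution of the model}

\subsection{Two properties of the energy density}

Fix any $H_*>0$, and put $\lambda_*=1/H_*$, $E_*=E(H_*)$ and $\delta=\lambda-\lambda_*$. The following two statements concern the in-vacuum of a history, which need not solve \eqref{sce}. They are proved in Section~\ref{sec4}. For a function $f$ of $\sigma$ let
$$
[f](\sigma)=\sup_{y\ge0}e^{-y/2}|f(\sigma-y)| .
$$

\begin{proposition}\label{response}
There are an integrable function $\mu\ge0$ on $(0,\infty)$, not almost everywhere zero, and a constant $C$, both depending only on $m$ and $H_*$, such that for all histories with $|\delta|\le\lambda_*/2$
\begin{equation}\label{resp}
\Big|\rho^{\rm in}(\sigma)-E_*+\int_0^\infty\cK(y)\,\delta(\sigma-y)\,dy\Big|\le C\,[\delta](\sigma)^{3/2},\qquad \cK(y)=e^{-3y/2}\int_0^\infty\mu(\xi)\sin(\xi y)\,d\xi .
\end{equation}
\end{proposition}

Next, let $\cN=X\cdot X_*-1\ge0$, which is twice the number of Bunch-Davies particles in a mode. Define
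$$
\cR=I[\omega\cN],\qquad J=I\big[\omega\big(\lambda_*\cN+\delta\,(N-N_*)\big)\big],\qquad \Delta=\frac{(H-H_*)^2}H .
$$

\begin{proposition}\label{balance}
There is a numerical constant $C$ such that, for all $m$, all $H_*$ and the in-vacuum of every $C^1$ history,
\begin{align}
|\rho-E_*-\cR|&\le CmH_*\sqrt{\cR},\label{b1}\\
|J-\lambda\cR|&\le Cm\sqrt{\Delta\lambda\cR},\label{b2}\\
J'&\le\lambda'(\rho-E_*)-3\lambda\cR+Cm\sqrt{\Delta\lambda\cR}.\label{b3}
\end{align}
\end{proposition}

\subsection{Stability of the de Sitter phases}

\begin{theorem}\label{th1}
Let $m>0$ and $b\ge0$, and let $H_*$ be a de Sitter solution. If $b=0$, assume $F_H(H_*)\ne0$.

(i) Suppose that $\Gamma_H(H_*)>0$, or that $b=0$ and $F_H(H_*)<0$. Then $H_*$ is asymptotically stable. More precisely, there are $d_0,\eta,C>0$ such that all data at $\sigma=0$ with
$$
d:=|H-H_*|+b|H'|+\|X-X_*\|\le d_0
$$
give a solution for all $\sigma\ge0$, and
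$$
|H-H_*|+b|H'|\le C\,d\,e^{-\eta\sigma}.
$$
Moreover $\|X-X_*\|\to0$ as $\sigma\to\infty$, and $\sup_{\sigma\geq0}\|X-X_*\|\to0$ as $d\to0$.

(ii) Suppose that $\Gamma_H(H_*)<0$, and that $b>0$ or $F_H(H_*)>0$. Then $H_*$ is unstable. More precisely, there are $s_0>0$ and two smooth solutions on $(-\infty,0]$, whose states are the in-vacua and are Hadamard, such that $(H-H_*)e^{-s_0\sigma}$ has a positive, respectively negative, limit as $\sigma\to-\infty$. Along them $H'\to0$ and $\|X-X_*\|\to0$ in this limit.
\end{theorem}

\prf {\it The characteristic function.} The map $s\mapsto z=s(s+3)$ sends the half-plane $\re s>-3/2$ bijectively onto $\mathbb C\setminus(-\infty,-9/4]$. By Proposition~\ref{response}, the linear response of $\rho$ to $H-H_*\propto e^{s\sigma}$ is multiplication by
$$
\Pi(z)=\lambda_*^2\int_0^\infty\cK(y)e^{-sy}dy=\lambda_*^2\int_0^\infty\frac{\xi\,\mu(\xi)\,d\xi}{z+\frac94+\xi^2}.
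$$
Applying \eqref{resp} to constant histories gives $\Pi(0)=E_H(H_*)$. Put
$$
D(z)=2bH_*^3z+F_H(H_*)-\Pi(z).
$$
Since $\mu\geq0$, the number $\im D(z)$ is a positive multiple of $\im z$. So all zeros of $D$ are real. On $(-9/4,\infty)$ the function $D$ increases strictly, and $D(0)=\Gamma_H(H_*)$. Its limit at infinity is $+\infty$ if $b>0$, and $F_H(H_*)$ if $b=0$. Thus in case (i) there is $\eta\in(0,1/2)$ such that $D$ has no zero with $\re s\ge-\eta$. In case (ii) it has exactly one zero, at some $s_0>0$.

{\it A Volterra equation.} Let $v=u-H_*^{3/2}$. If $b>0$, we write \eqref{osc} as $v''+3v'+2v=\cF(v,\rho)$, where
$$
\cF=2v+\frac3{4b}H^{-5/2}(\rho-F(H)),
$$
and we put ${\sf g}(y)=e^{-y}-e^{-2y}$ for $y\geq0$. If $b=0$, we invert $F$ near $H_*$ to get $v=\cF(\rho)$, and we let ${\sf g}$ be the Dirac measure at $0$. In both cases $\cF$ is smooth near $(0,E_*)$ and vanishes there. Also $[v](\sigma-y)\le e^{y/2}[v](\sigma)$. For histories with $\sup|v|$ small, Proposition~\ref{response} therefore gives
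\begin{equation}\label{volt}
{\sf g}*\cF(v,\rho^{\rm in})={\sf k}*v+\cQ[v],\qquad |\cQ[v]|\le C[v]^{3/2}.
\end{equation}
The kernel ${\sf k}$ is supported in $y\ge0$ and obeys $|{\sf k}(y)|\le Ce^{-y}$. Its Laplace transform satisfies
$$
1-\hat{\sf k}(s)=\frac{D(z)}{2bH_*^3(z+2)}\quad(b>0),\qquad 1-\hat{\sf k}(s)=\frac{D(z)}{F_H(H_*)}\quad(b=0).
$$
Let ${\sf r}={\sf k}+{\sf k}*{\sf r}$ be the resolvent. We use the Paley-Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS}: if $e^{-s_1y}{\sf k}$ is integrable and $1-\hat{\sf k}$ has no zero in $\re s\ge s_1$, then $e^{-s_1y}{\sf r}$ is integrable.

{\it Case (i).} Extend $H$ by $H_*$ to $\sigma<0$. Then $X^{\rm in}(0)=X_*$, and Lemma~\ref{basic}(b) gives $\|X-X^{\rm in}\|\le2de^{-2\sigma}$. As long as $v$ stays small we thus have, for $\sigma\geq0$,
$$
v=v_0+{\sf k}*v+\cQ[v],\qquad|v_0|\le Cde^{-\sigma}.
$$
Here $v_0$ collects the effect of $\rho-\rho^{\rm in}$ and, for $b>0$, the homogeneous solution fitting $v(0)$ and $v'(0)$. Let $M(\sigma)=\sup_{0\le\tilde\sigma\le\sigma}e^{\eta\tilde\sigma}|v(\tilde\sigma)|$, so that $[v]\le Me^{-\eta\sigma}$. The resolvent bound with $s_1=-\eta$ yields
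$$
M\le Cd+CM^{3/2}.
$$
As $M$ is continuous and $M(0)\le Cd$, it follows that $M\le Cd$ throughout if $d_0$ is small. For $b>0$ the equation for $v$ then gives $|v'|\le Cde^{-\eta\sigma}$. By Lemmas~\ref{basic} and \ref{local} the solution extends to all $\sigma\ge0$. The claims about $X$ follow from the continuity statement in Lemma~\ref{basic}(a), applied to the translates of the history.

{\it Case (ii).} For small $\epsilon>0$ consider the closed convex set of continuous functions on $(-\infty,0]$ with
$$
|v\mp\epsilon e^{s_0\sigma}|\le\tfrac12\epsilon e^{s_0\sigma},
$$
in the topology of locally uniform convergence. On it define
$$
{\sf T}v=\pm\epsilon e^{s_0\sigma}+\cQ[v]+{\sf r}*\cQ[v].
$$
By \eqref{volt} and the resolvent bound with $s_1=3s_0/2$, the last two terms are at most $C(\epsilon e^{s_0\sigma})^{3/2}$. So ${\sf T}$ maps the set into itself. It is continuous by Lemma~\ref{basic}(a). Its image is equicontinuous, because convolution with an integrable kernel has this effect on bounded sets and, for $b=0$, $\rho^{\rm in}$ is uniformly Lipschitz by \eqref{cons}.

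The Schauder-Tychonoff theorem gives a fixed point. Since $\hat{\sf k}(s_0)=1$, it satisfies $v={\sf k}*v+\cQ[v]={\sf g}*\cF(v,\rho^{\rm in})$, so it solves \eqref{sce}. It obeys $v=\pm\epsilon e^{s_0\sigma}+O(e^{3s_0\sigma/2})$. For $b>0$ the identity $v'={\sf g}'*\cF$ also gives
\begin{equation}\label{vprime}
v'=\pm\epsilon s_0e^{s_0\sigma}+O(e^{3s_0\sigma/2}).
\end{equation}
Lemma~\ref{basic}(a) gives $X\to X_*$, and for $b=0$ equation \eqref{cons} then gives $H'\to0$. Smoothness and the Hadamard property follow from Lemma~\ref{smooth}.
\eop

\subsection{The second order model, with and without a cosmological constant}

Let $b=0$, as in \cite{DFP}. Theorem~\ref{th1} says that a non-marginal de Sitter solution is unstable precisely when
\begin{equation}\label{window}
0<F_H(H_*)<E_H(H_*).
\end{equation}
This window is empty in the local approximation of \cite{DFP}, where $E$ is absorbed into $A$ and $L$. In the exact theory $E_H=\Pi(0)>0$. Hence, for every $m>0$ and $A>0$, all $H_*$ slightly below $(A/2c)^{1/2}$ satisfy \eqref{window}, and each of them is a de Sitter solution for one value of $L$.

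Now impose also $L=0$, so that Minkowski space is a solution. Each $x=m^2/H_*^2$ occurs for exactly one $A$, namely $A=cH_*^2(1+15x^2\Psi)$. Then
$$
F_H=2cH_*^3\,(15x^2\Psi-1),\qquad \Gamma_H=2cH_*^3\,\big(15x^2(x\Psi)'-1\big).
$$
There are three regimes worth noting.

(1) If $x\le1/6$ the solution is stable. Indeed $\Psi+\ln x$ is increasing by \eqref{Psi}, so $\Psi\le2\psi(3/2)-\ln x$ and $15x^2\Psi<0.8$.

(2) The solution with $H_*=2m$ is unstable, and so are those with nearby $x$. At $x=1/4$, with $\gamma_E$ Euler's constant,
$$
\Psi=4-2\gamma_E-2\ln2\simeq1.459,\qquad (x\Psi)'=\Psi+\tfrac72\zeta(3)-5\simeq0.666,
$$
and $1/(15x^2)=16/15$ lies between these two numbers.

(3) For all large $x$ the solution is stable, since $15x^2(x\Psi)'=1+16/(21x)+O(x^{-2})$.

The third regime is the one proposed in \cite{DFP} as a model of dark energy. Stability is confirmed there, but the mechanism differs. The second term in the expansion \eqref{Psi}, which \cite{DFP} neglects, cancels the trace anomaly; this is the familiar decoupling of heavy fields. As a result
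$$
A-\frac{m^2}{96\pi^2}=-\frac{H_*^4}{2520\pi^2m^2}\big(1+O(1/x)\big),
$$
whereas the local approximation gives $+cH_*^2$ on the right. The required fine-tuning therefore has the opposite sign.

\subsection{From inflation to a late de Sitter phase}

Given $m$ and $0<H_-<H_+$, the conditions $\Gamma(H_\pm)=0$ are linear in $A$ and $L$ and determine them uniquely. So any two rates can be prescribed. Let $X_\pm$ be the corresponding Bunch-Davies states.

\begin{theorem}\label{th2}
For every $\theta\in(0,1)$ there is $\epsilon_0>0$ with the following property. Let $H_\pm$ be de Sitter solutions, and suppose that
$$
0<H_-\le(1-\theta)H_+,\qquad b\ge\theta c,\qquad 0<m\le\epsilon_0H_+ .
$$
Then $H_+$ is unstable and $H_-$ is asymptotically stable. Moreover, there is a smooth solution, defined for all $t\in\mathbb R$ and with a pure Hadamard state, such that $0<H<H_+$ and
$$
(H,X)\to(H_+,X_+)\quad(t\to-\infty),\qquad (H,X)\to(H_-,X_-)\quad(t\to+\infty).
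$$
The states converge in norm, and $H$ converges exponentially at both ends.
\end{theorem}

\prf Choose units with $H_+=1$ and write $E_\pm=E(H_\pm)$. Constants now depend only on $\theta$. We shall first fix a small number $\epsilon_1\le\min(\theta/4,1/10)$, and then take $\epsilon_0$ small in terms of $\theta$ and $\epsilon_1$.

From $F(H_\pm)=E_\pm$ and \eqref{Ebound} we get $A=c(1+H_-^2)+O(m^2)$. Hence
\begin{align}
F(H)-E_+&=(1-H^2)\big(c(H^2-H_-^2)+O(m^2)\big),\label{Fp}\\
F(H)-E_-&=(H^2-H_-^2)\big(c(1-H^2)+O(m^2)\big).\label{Fm}
\end{align}
Together with \eqref{Ebound} this gives $\Gamma_H(H_+)<0<\Gamma_H(H_-)$, so Theorem~\ref{th1} yields the first claim. Take the solution of Theorem~\ref{th1}(ii) which starts below $H_+$, and extend it maximally. Its state is the in-vacuum. By Lemmas~\ref{basic} and \ref{local} it continues as long as $H$, $1/H$ and $H'$ stay bounded.

{\it Step 1: the exit from inflation.} By \eqref{vprime}, $H'<0$ near $\sigma=-\infty$. Consider the largest half-line on which $H'<0$ and $H>1-2\epsilon_1$, and use Proposition~\ref{balance} with $H_*=H_+$. There $\delta$ increases, $0<\delta\le1/4$ and $\Delta\le\delta^2$. From \eqref{b2} and \eqref{b3},
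$$
J\ge\tfrac12\cR-Cm^2\delta^2,\qquad J'+J\le\lambda'|\rho-E_+|+Cm^2\delta^2 .
$$
Let $\bar\cR(\sigma)$ be the supremum of $\cR$ up to time $\sigma$. Integrate the second inequality from $-\infty$, where $J$ is bounded, and use \eqref{b1} and $\int\lambda'd\sigma=\delta$. Since the resulting upper bound increases with $\sigma$, we obtain
$$
\tfrac12\bar\cR\le\delta\big(\bar\cR+Cm\bar\cR^{1/2}\big)+Cm^2\delta^2 .
$$
Thus $\bar\cR\le Cm^2\delta^2$ and $|\rho-E_+|\le Cm^2\delta$. For small $m$, \eqref{Fp} now gives $\delta/C\le F(H)-\rho\le C\delta$. By \eqref{osc},
$$
-u'(\sigma)=\frac3{4b}\int_{-\infty}^\sigma e^{-3(\sigma-\tilde\sigma)}H^{-5/2}(F-\rho)\,d\tilde\sigma .
$$
So $u'$ is negative and, from any given time on, bounded away from zero. As $b\ge\theta c$, we also have $|u'|\le C\epsilon_1$. Therefore $H$ reaches $1-2\epsilon_1$ at a finite time $\sigma_2$.

From now on put $v=u-H_-^{3/2}$. We have $v(\sigma_2)\ge\theta/4$. We fix $\epsilon_1$ so small that
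\begin{equation}\label{exit}
-2v\le u'<0,\qquad \rho\le Cm^2\qquad\text{at }\sigma_2 .
\end{equation}

{\it Step 2: a Lyapunov functional.} Now use Proposition~\ref{balance} with $H_*=H_-$, and define
$$
\cL=\frac{2b}3\big((u'+v)^2+2v^2\big)+\frac32\big(\Phi(H)+J\big),\qquad \Phi(H)=\int_{H_-}^H\frac{F(\tilde H)-E_-}{\tilde H^2}\,d\tilde H .
$$
Let $\varrho=H_-/H$ and $q=1-\varrho^{3/2}$. Multiply \eqref{osc} by $u'+v$, and use $H^{-5/2}u'=-\frac32\lambda'$ and $H^{-5/2}v=\lambda q$. This gives
\begin{equation}\label{Lprime}
\cL'=-\frac{8b}3u'^2+\frac32\big(J'-\lambda'(\rho-E_-)\big)+\lambda q(\rho-E_-)-\lambda q(F-E_-).
\end{equation}
Put $\mathcal D=\lambda q(H^2-H_-^2)=H(1-\varrho^{3/2})(1-\varrho^2)$. Then
$$
\Delta\le\mathcal D,\qquad \frac{\lambda H_-^2q^2}{2-q}\le\mathcal D .
$$
The first inequality holds because $\Delta=H(1-\varrho)^2$. The second amounts to $\varrho^2|1-\varrho^{3/2}|\le(1+\varrho^{3/2})|1-\varrho^2|$. This is clear for $\varrho\le1$, and for $\varrho>1$ it follows from $(\varrho^{3/2}-1)/(\varrho^{3/2}+1)\le1-\varrho^{-2}$.

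By \eqref{b3}, the second term in \eqref{Lprime} is at most $-4\lambda\cR+Cm^2\mathcal D$. By \eqref{b1}, the third is at most
$$
\lambda q\cR+C\lambda|q|mH_-\sqrt\cR\le\lambda q\cR+(2-q)\lambda\cR+Cm^2\frac{\lambda H_-^2q^2}{2-q}\le2\lambda\cR+Cm^2\mathcal D .
$$
If $H\le1-\epsilon_1$ and $m$ is small, the last factor in \eqref{Fm} lies between $c\epsilon_1/2$ and $2c$. Then the fourth term is at most $-c\epsilon_1\mathcal D/2$. Altogether, for small $m$,
\begin{equation}\label{decay}
\cL'\le-\frac{8b}3u'^2-2\lambda\cR-\frac{c\epsilon_1}4\Delta\qquad\text{whenever }H\le1-\epsilon_1 .
\end{equation}
In the same region $c\epsilon_1\Delta/2\le\Phi\le2c\Delta$, because $\int_{H_-}^H(1-H_-^2/\tilde H^2)d\tilde H=\Delta$. By \eqref{b2}, $\cL$ is therefore bounded above and below by positive multiples of $b(u'^2+v^2)+\Delta+\lambda\cR$.

{\it Step 3: the solution does not return.} At $\sigma_2$ the bounds \eqref{exit} and \eqref{b1} give $\cR\le Cm^2$, and hence $J\le Cm^2$. They also give $(u'+v)^2\le v^2$. Thus
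$$
\cL(\sigma_2)\le2b\,v(\sigma_2)^2+\tfrac32\Phi(1-2\epsilon_1)+Cm^2 .
$$
Suppose that $H$ equals $1-\epsilon_1$ at a first later time $\sigma_3$. There $u'\ge0$, $v>v(\sigma_2)$ and $J\ge-Cm^2$, so that
$$
\cL(\sigma_3)\ge2b\,v(\sigma_2)^2+\tfrac32\Phi(1-\epsilon_1)-Cm^2 .
$$
By \eqref{Fm}, $\Phi(1-\epsilon_1)-\Phi(1-2\epsilon_1)\ge\epsilon_1^2/C$. For small $m$ this contradicts \eqref{decay}. Hence $H<1-\epsilon_1$ for all $\sigma\ge\sigma_2$.

{\it Step 4: convergence.} The bound $\cL\le\cL(\sigma_2)$ controls $u'$ and $\Delta$. As $H_->0$, it also controls $1/H$. So the solution exists for all $\sigma$, and $t=\int\lambda\,d\sigma$ ranges over $\mathbb R$. Since $v^2\le\frac94\Delta$ for $H\le1$, inequality \eqref{decay} gives
$$
\cL'\le-\frac{\cL}{C(1+b)} .
$$
Thus $H\to H_-$ exponentially. The state converges by Lemma~\ref{basic}(a), and Lemma~\ref{smooth} gives smoothness and the Hadamard property.
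\eop

\section{Energy density of the in-vacuum}\label{sec4}

It remains to prove Propositions~\ref{response} and \ref{balance}. In this section $X=X^{\rm in}$, and $X$ and $X_*$ are compared at the same $p$. We abbreviate
$$
n=N-N_*,\qquad \vartheta=\lambda_*\omega,\qquad \kappa=\gamma/\vartheta .
$$

\subsection{Adiabatic bounds for the Bunch-Davies state}

\begin{lemma}\label{adiab}
If $\vartheta\ge2$, then $|Z_*|+|\gamma-2i\vartheta Z_*|\le C\kappa$, with a numerical constant $C$.
\end{lemma}

\prf Along a mode $\vartheta$ decreases, so $\vartheta\ge2$ and $\kappa\le1/2$ at all earlier times. Moreover $\kappa'=3(1-\gamma)\kappa\ge0$ and $|\kappa''|\le3\kappa'$. By \eqref{modes}, the function $w=Z_*/(N_*+1)$ satisfies $w'=\vartheta\zeta$, where
$$
\zeta=\tfrac12\kappa(1-w^2)-2iw,\qquad \zeta'=\tfrac12\kappa'(1-w^2)-\vartheta(\kappa w+2i)\zeta .
$$
Both $w$ and $\zeta$ vanish at $\sigma=-\infty$. We have $\vartheta\kappa\re w=(\ln(N_*+1))'$ and $N_*+1=2/(1-|w|^2)$. Hence the propagator of the homogeneous equation for $\zeta$ has modulus at most $4/3$ as long as $|w|\le1/2$. In that range $|\zeta|\le5\kappa/6$, and so $|w|\le3\kappa/4\le3/8$. By continuity these bounds hold throughout.

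Now put $\zeta_1=\kappa'(1-w^2)/\big(2\vartheta(\kappa w+2i)\big)$. Then
$$
(\zeta-\zeta_1)'=-\vartheta(\kappa w+2i)(\zeta-\zeta_1)-\zeta_1' .
$$
Since $|w'|\le1$ and $|\vartheta'|\le\vartheta$, we have $|\zeta_1|+|\zeta_1'|\le C\kappa'/\vartheta$. As $1/\vartheta$ increases, integration gives $|\zeta|\le C\kappa/\vartheta$, that is, $|w'|\le C\kappa$. Thus $|Z_*|+|Z_*'|\le C\kappa$. Finally, $\gamma-2i\vartheta Z_*=Z_*'-\gamma(N_*-1)$.
\eop

\subsection{The energy inequality}

\noindent{\it Proof of Proposition~\ref{balance}.} From \eqref{modes},
$$
\cN'=2\delta\omega(UW_*-WU_*),\qquad n'=\gamma(U-U_*).
$$
Therefore the integrand of $J$, namely $h=\omega(\lambda_*\cN+\delta n)=\lambda\omega\cN+\delta\omega(n-\cN)$, obeys
\begin{equation}\label{hprime}
h'=\lambda'\omega n-(1-\gamma)h+\delta\omega\,\Xi,
\end{equation}
where
$$
\Xi=\gamma(U-U_*)+2\vartheta(UW_*-WU_*)=\re\big[(\gamma-2i\vartheta Z_*)\overline{(Z-Z_*)}\big].
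$$
We claim that
\begin{equation}\label{point}
|n-\cN|+|\Xi|\le C\kappa\,\frac\omega p\sqrt\cN=CH_*\frac\gamma p\sqrt\cN .
\end{equation}
Write $N=\cosh r$ and $N_*=\cosh r_*$, and let $\varphi_0$ be the angle between $Z$ and $Z_*$. Then
\begin{align*}
\cN&=\cosh(r-r_*)-1+\sinh r\sinh r_*\,(1-\cos\varphi_0),\\
n^2&=\big(\cosh(r+r_*)-1\big)\big(\cosh(r-r_*)-1\big),\qquad |Z-Z_*|^2=2\cN+n^2 .
\end{align*}
Both $\sinh r$ and $\sinh r_*$ are at most $S$ by \eqref{apriori}, so $\cosh(r+r_*)-1\le2S^2$. Using also $\sin^2\varphi_0\le2(1-\cos\varphi_0)$, we find
\begin{equation}\label{hyp}
\max\big(|n|,\ \cN,\ |UW_*-WU_*|\big)\le S\sqrt{2\cN},\qquad |Z-Z_*|\le\frac\omega p\sqrt{2\cN}.
\end{equation}
If $\vartheta<2$, then $S=\gamma\omega/2p\le\kappa\omega/p$, and \eqref{point} follows from \eqref{hyp} and the first form of $\Xi$. If $\vartheta\ge2$, we use
$$
n-\cN=-(N_*-1)n+\re\big[\bar Z_*(Z-Z_*)\big],
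$$
which gives $|n-\cN|\le2|Z_*||Z-Z_*|$. Then \eqref{point} follows from Lemma~\ref{adiab}, \eqref{hyp} and the second form of $\Xi$.

Since $I[\omega\gamma^2/p^2]=m^2/4\pi^2$, the Cauchy-Schwarz inequality and \eqref{point} give
$$
I\big[\omega(|n-\cN|+|\Xi|)\big]\le CmH_*\sqrt\cR .
$$
This proves \eqref{b1}. It also proves \eqref{b2}, because $|\delta|H_*=\sqrt{\lambda\Delta}$. Finally, by \eqref{hprime},
$$
J'=\lambda'(\rho-E_*)-\lambda I[(4-\gamma)\omega\cN]+\delta\,I\big[\omega\big(\Xi-(4-\gamma)(n-\cN)\big)\big],
$$
which implies \eqref{b3}.
\eop

\subsection{The response to a change of the expansion rate}

\noindent{\it Proof of Proposition~\ref{response}.} Constants may now depend on $m$ and $H_*$. The Bunch-Davies modes are
$$
\chi=(2k)^{-1/2}\varphi(p),\qquad \varphi(p)=(-2i\lambda_*p/\pi)^{1/2}K_\nu(-i\lambda_*p),
$$
with $K_\nu$ the Macdonald function and $\nu$ as in \eqref{EH}. They satisfy $\chi\partial_\tau\bar\chi-\bar\chi\partial_\tau\chi=i$. The complex vector
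$$
\ell=(\ell_N,\ell_U,\ell_W)=\big(\Omega\chi^2+(\partial_\tau\chi)^2/\Omega,\ \Omega\chi^2-(\partial_\tau\chi)^2/\Omega,\ 2\chi\partial_\tau\chi\big)
$$
depends only on $p$, and solves the system for $(N,U,W)$ with $\lambda=\lambda_*$. The Wronskian condition gives
$$
X_*\cdot\ell=\ell\cdot\ell=0,\quad \ell\cdot\bar\ell=-2,\quad |\ell_N|=|Z_*|,\quad W_*\ell_U-U_*\ell_W=i\ell_N,\quad \bar\ell_W\ell_U-\bar\ell_U\ell_W=2iN_* .
$$
Put $B=\omega\ell_N$. By \eqref{apriori} and Lemma~\ref{adiab},
\begin{equation}\label{Bb}
B(p)=\frac{\omega^2\varphi^2+H_*^2(p\,\partial_p\varphi)^2}{2p},\qquad |B(p)|\le\frac C{p(1+p)} .
\end{equation}
With $Y=-X\cdot\ell$ we have $X=(1+\cN)X_*+\re(\bar Y\ell)$ and $(1+\cN)^2=1+|Y|^2$. From \eqref{modes} we get $Y'=2\delta\omega(W\ell_U-U\ell_W)$. Hence
\begin{equation}\label{Yeq}
Y'=2i\delta\big((1+\cN)B+\omega N_*Y\big),\qquad Y(-\infty)=0,\qquad \omega n=\omega N_*\cN+\re(\bar YB).
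\end{equation}

{\it The remainder.} We may take $\sigma=0$. Let $\epsilon=[\delta](0)$. Since $\rho^{\rm in}$ is bounded, it suffices to treat small $\epsilon$. Put
$$
Y_1=2i\int_0^\infty\delta(-y)B(pe^y)\,dy .
$$
By \eqref{Bb} and \eqref{Yeq}, both $|Y_1|$ and $\sup_{\sigma\le0}\operatorname{arsinh}|Y|$ are at most $C\epsilon/(p(1+p))$.

Let $p\ge\epsilon$. Then $\cN\le C\epsilon^2/(p^2(1+p)^2)$ along the mode up to time $0$. Solving \eqref{Yeq}, we obtain
$$
Y=2i\int_0^\infty\delta(-y)B(pe^y)(1+\cN)e^{i\Theta(y)}dy,\qquad \Theta(y)=2\int_{-y}^0\delta\,\omega N_*\,d\sigma .
$$
By \eqref{apriori}, $|\Theta|\le C\epsilon(pe^{3y/2}+1/p)$. Using $|e^{i\Theta}-1|\le2|\Theta|^{1/2}$, we find
$$
|Y-Y_1|\le C\epsilon^{3/2}\int_0^\infty e^{y/2}|B(pe^y)|\big(p^{1/2}e^{3y/4}+p^{-1/2}\big)dy\le C(\epsilon/p)^{3/2}.
$$
In the last step we bounded $|B(pe^y)|$ by $C(pe^y)^{-2}$ in the first summand and by $C(pe^y)^{-1}$ in the second.

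The range $\epsilon\le p\le\epsilon^{-2}$ therefore contributes to $I[\omega n-\re(\bar Y_1B)]$ at most
$$
C\epsilon^2\int_\epsilon^{\epsilon^{-2}}\frac{dp}p+C\epsilon^{3/2}\int_0^\infty\frac{dp}{p^{1/2}(1+p)}\le C\epsilon^{3/2}.
$$
Outside this range, $\omega|n|$ contributes $O(\epsilon^2)$ by \eqref{apriori} and \eqref{tail}, and so does $|Y_1B|$. This proves the estimate in \eqref{resp}, with
$$
\cK(y)=-\frac1{2\pi^2}\im\int_0^\infty B(p)\,\overline{B(pe^y)}\,p^2dp .
$$

{\it The spectral weight.} By \eqref{Bb}, $B$ belongs to $L^2(p^2dp)$, and its Mellin transform
$$
\hat B(\xi)=\int_0^\infty p^{1/2+i\xi}B(p)\,dp
$$
converges absolutely. Plancherel's theorem in the variable $\ln p$ gives the form of $\cK$ stated in \eqref{resp}, with the integrable weight
$$
\mu(\xi)=\frac{|\hat B(-\xi)|^2-|\hat B(\xi)|^2}{4\pi^3}.
$$
The function $B$ is analytic in the sector $0\le\arg p\le\pi/2$. It is $O(1/|p|)$ at the origin, because $|\re\nu|<1/2$. At infinity Hankel's expansion shows that the terms of order $p$ and of order $1$ in \eqref{Bb} cancel, so that $B=O(|e^{2i\lambda_*p}|/|p|)$. By Jordan's lemma we may rotate the contour to the imaginary axis:
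$$
|\hat B(\xi)|^2=e^{-\pi\xi}\,\Big|\int_0^\infty r^{1/2+i\xi}B(ir)\,dr\Big|^2 .
$$
Since $\nu$ is real or imaginary, $K_\nu$ is real on the positive axis. So $B(ir)$ is purely imaginary, and the last factor is even in $\xi$. Therefore
$$
\mu(\xi)=\frac{e^{2\pi\xi}-1}{4\pi^3}\,|\hat B(\xi)|^2\ge0\qquad(\xi>0).
$$
It does not vanish almost everywhere, since $B\neq0$.
\eop

\section{Interpretation of the results and final comments}

The stability of a de Sitter phase can be read off the function $\Gamma$ which determines its expansion rate, together with the local function $F$. The memory of the massive field changes the rates of growth and decay, but it never produces an oscillatory instability. The reason is the factor $e^{2\pi\xi}-1$ in $\mu$, which expresses the thermal character of the Bunch-Davies state.

The two renormalisations considered here lead to different cosmologies. Take the masses and rates of Theorem~\ref{th2}. If $b=0$, both de Sitter phases are stable, which is an exact version of the picture in \cite{DFP}. If $b\ge\theta c$, the upper one decays into the lower one, with particle creation and its backreaction fully included. The condition on $b$ requires only that the scalaron mass be at most of the order of $H_+$. The number $\epsilon_0$ is uniform as $H_-\to0$ and as $b\to\infty$, so the theorem allows a light scalaron and a cosmological constant as small as the observed one. It does not explain that smallness, which remains a choice of $L$.

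Several points are left open. We have not computed $\epsilon_0$, nor proved that the connecting solution is unique. The marginal cases $\Gamma_H=0$ and $b=F_H=0$ are not covered, and neither are $b<0$, non-conformal couplings, or perturbations that break homogeneity or isotropy. Finally, for a single field $H_+$ is of Planckian size, as in \cite{Star80,DFP}. Our statements about that phase are statements about the semiclassical equation, whose physical validity at such curvatures is a separate question.

\appendix

\section{Local solutions and their regularity}

The following results are of the kind proved in \cite{Pin11,PS15,MPS21}. We include proofs because we need them for our class of states. In conformal time \eqref{modes} reads
\begin{equation}\label{conf}
\partial_\tau N=gU,\qquad \partial_\tau Z=gN-2i\Omega Z,\qquad g=\frac{m^2a^3H}{\Omega^2}.
\end{equation}

\begin{lemma}\label{local}
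Initial data determine a unique local solution of \eqref{modes} and \eqref{sce}. Its lifetime in $\sigma$ is bounded below in terms of upper bounds for $H$, $1/H$, $\|X-X^0\|$ and either $|H'|$ (if $b>0$) or $1/|F_H(H)|$ (if $b=0$).
\end{lemma}

\prf Normalise $a=1$ and $\tau=0$ initially, and use the norm $\|\cdot\|$ at that time. Take $H\in C[0,T]$ close to its initial value, and define $a$ by $\partial_\tau a=a^2H$. By \eqref{conf}, the pair $V=(N-1,e^{2ik\tau}Z)$ solves
$$
V(\tau)=V(0)+\Big(0,\int_0^\tau g\,e^{2ik\tilde\tau}d\tilde\tau\Big)+\int_0^\tau{\sf M}V\,d\tilde\tau .
$$
The entries of ${\sf M}$ have moduli $g=O(\Omega_0^{-2})$ and $2(\Omega-k)=O(1)$, the latter on the diagonal. So ${\sf M}$ is a bounded operator, and it is Lipschitz in $a$ and $H$.

Write $g=m^2a^3H/\Omega_0^2+O(\Omega_0^{-4})$. By the Cauchy-Schwarz inequality and Plancherel's theorem, the middle term has norm $O(\sqrt T)$, and its Lipschitz constant with respect to $H$ in the supremum norm is $O(\sqrt T)$. Gronwall's inequality gives the same two bounds for $V-V(0)$, and hence for $\rho-\rho(0)$.

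Now define a new $H$ by solving \eqref{sce} with these $\rho$ and $a$. For $b=0$ this is the local inversion of $F$, and for $b>0$ it is an ordinary differential equation of second order. For small $T$ the resulting map is a contraction.
\eop

\begin{lemma}\label{smooth}
Suppose that a history, with its in-vacuum, solves \eqref{sce}. Assume that $H'$ is bounded if $b>0$, and that $1/F_H(H)$ is bounded if $b=0$. Then $H$ is smooth and the state is Hadamard.
\end{lemma}

\prf Assume that $H\in C^j$ with bounded derivatives, for some $j\geq0$. Normalise $a=1$ at the time considered. Then $\partial_\tau^la^2=O(a^{2+l})$ at earlier times, for $l\le j+1$. For fixed $k$, \eqref{conf} shows that $Z_l=\partial_\tau^lZ$ tends to zero in the far past. Differentiating \eqref{conf}, we find by induction on $l\le j$ that, for $k\ge1$,
$$
(\partial_\tau+2i\Omega)Z_l=\frac{m^2\,\partial_\tau^{l+1}a^2}{2k^2}+O(a^5k^{-3}),\qquad Z_l=O(a^2k^{-2}),\qquad \partial_\tau^{l+1}N=O(a^5k^{-4}).
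$$
As in \eqref{fourier}, it follows that $k^2Z_l$ is bounded in $L^2(1,\infty)$. For $k\le1$ the derivatives of $X$ are $O(1/k)$, by \eqref{apriori} and \eqref{conf}.

Hence the integral defining $\langle\phi^2\rangle_0$ can be differentiated $j$ times, with bounds uniform in $\sigma$. By \eqref{cons} and \eqref{osc}, first $\rho$ and then $H$ belong to $C^{j+1}$, with bounded derivatives. So $H$ is smooth.

All $\tau$-derivatives of $Z$ are now known to be $O(k^{-2})$. We may therefore iterate the identities
$$
Z=\frac{gN-\partial_\tau Z}{2i\Omega},\qquad N=(1+|Z|^2)^{1/2},
$$
gaining a power of $1/k$ each time. This shows that the state agrees with the adiabatic expansion to every order in $1/k$. It is regular at small $k$, since $f_{00}\le1/(2k)$ by \eqref{apriori}. A state which is adiabatic of infinite order is Hadamard \cite{LuRo,JuSc}.
\eop

\end{document}
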